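\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Tor}{\mathcal T}
\newcommand{\h}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dimt}{\dim_\tau}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic $L^2$ Morse inequalities]
{Asymptotic $L^2$ Morse inequalities without the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Twisted $L^2$ cohomology, Morse 1-forms, Witten deformation,
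chain homotopy, von Neumann algebras.}

\begin{abstract}
We give a short proof of the asymptotic $L^2$ Morse and Morse--Farber
inequalities of Mathai and Shubin, for an arbitrary Morse 1-form and a flat
Hilbertian bundle. Local chain homotopies for the deformed differential are
obtained by solving $u'\pm sxu=v$, and are added up with a partition of unity.
This makes the identity homotopic to an almost idempotent chain map, from
which a binomial series extracts a complex with one copy of the fiber for each
zero of the form. Neither elliptic theory, eigenvalue asymptotics nor gradient
flows are used.
\end{abstract}

\maketitle

\section*{Introduction}

A Morse function $f$ on a closed $n$-dimensional manifold $M$, with $m_j(f)$
critical points of index $j$, satisfies the Morse inequalities
\begin{equation}\label{classical}
\sum_{j=0}^k(-1)^{k-j}b_j(M)\le\sum_{j=0}^k(-1)^{k-j}m_j(f),
\qquad k=0,\dots,n
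\end{equation}
(see \cite{Mi}). E.~Witten \cite{Wi} derived them from the behavior, as
$s\to\infty$, of the Laplacian of the differential $d+s\,e(df)$, where
$e(\cdot)$ stands for exterior multiplication. S.~Novikov \cite{N} extended
Morse theory from functions to closed 1-forms, and S.~Novikov and M.~Shubin
\cite{NS} proved \eqref{classical} with $L^2$ Betti numbers on the left.

V.~Mathai and M.~Shubin \cite{MS} combined these directions. Let $\theta$ be a
Morse 1-form, and let $(\E,\nabla)$ be a flat bundle whose fiber $E$ is a
finitely generated Hilbertian module over a finite von Neumann algebra. Their
main theorem states that the $L^2$ Betti numbers of $\nabla+s\,e(\theta)$ satisfy
\begin{equation}\label{intro}
(\dimt E)^{-1}\sum_{j=0}^k(-1)^{k-j}b^j_{(2)}(M,\E_{s\theta})
\le\sum_{j=0}^k(-1)^{k-j}m_j(\theta),\qquad s\gg0 .
\end{equation}
They also obtained a refinement which involves the torsion of M.~Farber's
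extended cohomology \cite{F}. Their proof rests on Shubin's semiclassical
approximation theorem in von Neumann dimension \cite{Sh}, on Witten's
computation for the model oscillator, and on the study of the small-spectrum
complex in \cite{Sh2}; compare \cite{BFKM}.

The semiclassical step has since been reworked. Y.~Kordyukov, V.~Mathai and
M.~Shubin \cite{KMS} replaced the variational estimates by an equivalence of
spectral projections, and O.~Mohsen \cite{Mo} treated the Witten deformation by
means of Lie groupoids. These arguments still analyze the spectrum of the
deformed Laplacian. On the topological side, Farber \cite{F2} found a short
proof of inequalities for the untwisted $L^2$ Betti numbers of coverings; it
does not treat the twisted numbers or the general bundles in \eqref{intro}.
In \cite{F3} he constructed a complex with one generator for each zero over a
localized group ring, using Morse theory on manifolds with corners.

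In this paper we reprove the theorems of \cite{MS}, in full generality, working
with the deformed differential alone. There are three steps.
\begin{itemize}
\item[(a)] Near every point, whether a zero or not, $\theta=\sum\pm x_i\,dx_i$
in suitable coordinates. For this model, variation of constants gives a
homotopy of norm $O(s^{-1/2})$ from the identity to the projection onto a
Gaussian.
\item[(b)] The commutator of $\nabla+s\,e(\theta)$ with a cut-off function does
not depend on $s$. So the local homotopies can be added up with an error
$O(s^{-1/2})$.
\item[(c)] A chain map which is homotopic to the identity and close to a
projection can be corrected to an exact projection with both properties.
\end{itemize}
Thus a first order ordinary differential equation and the Leibniz rule replace
the formula for the deformed Laplacian, its self-adjointness, the spectrum of
the oscillator, and the comparison of spectral subspaces. No metric has to be
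adapted to $\theta$, and no separate estimate is needed away from the zeros.
The finite complex comes out as a direct sum of copies of $E$, so its freeness,
which the refined inequalities require, is automatic when $E$ is free.

The ingredients have precedents. The deformation and the Gaussians are
Witten's, and weighted $L^2$ estimates for the $d$-equation were deduced from
his method by B.~Berndtsson \cite{B}. Step (b) is a first order counterpart of
IMS localization \cite{CFKS}; homotopies are spliced in a similar way in gauge
theory, see e.g.\ \cite{Sa}. Homotopies between the identity and a finite rank
projection were built from Morse--Smale flows by R.~Harvey and B.~Lawson
\cite{HL} and by N.~V.~Dang and G.~Rivi\`ere \cite{DR}. The formulas for
idempotents in step (c) are standard in the $K$-theory of Banach algebras. Our
contribution is the proof obtained by putting (a)--(c) together.

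Section 1 fixes the notation and the charts. Steps (a) and (c) are carried out
in Section 2. Section 3 contains step (b) and the proof of \eqref{intro}. In
Section 4 we deduce the Morse--Farber inequalities, and in Section 5 we discuss
how large $s$ must be.

\section{Preliminaries}

\subsection{Hilbertian complexes}
Let $\A$ be a finite von Neumann algebra with a normalized faithful normal trace
$\tau$. A \emph{finitely generated Hilbertian module} is a topological
$\A$-module isomorphic to a closed submodule of some $\ell^2(\A)^r$. We use only
that the von Neumann dimension $\dimt$ of such modules is non-negative, additive
on direct sums and invariant under isomorphisms. All operators below are
$\A$-linear.

The differential $d$ of a \emph{Hilbertian complex} is closed and densely
defined, with $\Im d\subset\Ker d$. Chain maps and homotopies are bounded and
preserve the domains of the differentials, and the usual identities are required
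on these domains. A chain map preserves $\Ker d$ and $\cl(\Im d)$, and homotopic
maps agree on $\Ker d$ modulo $\Im d$. Hence the \emph{reduced cohomology}
$\Ker d/\cl(\Im d)$ is invariant under homotopy equivalence.

A complex $C$ is \emph{finite} if its modules are finitely generated and $d$ is
bounded. In this case put $Z^j=\Ker d\cap C^j$ and $B^j=\cl(dC^{j-1})$. The
polar decomposition of $d$ identifies the orthogonal complement of $Z^j$ with
$B^{j+1}$, so
\begin{equation}\label{split}
C^j\cong Z^j\oplus B^{j+1},\qquad Z^j\cong (Z^j/B^j)\oplus B^j .
\end{equation}

\subsection{Twisted $L^2$ cohomology}
Throughout, $M$ is a closed manifold of dimension $n\ge1$, and $(\E,\nabla)$ is
a flat Hilbertian $\A$-bundle over $M$ with finitely generated fiber $E\ne0$.
Thus $\E$ has $\A$-linear local trivializations in which $\nabla=d$. We do not
assume that $M$ is orientable or that $\E$ is unitary. Fix a scalar product on
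$E$ compatible with $\A$, and any metrics on $M$ and $\E$. Let
$\Om^\bullet_{(2)}(M,\E)$ be the $L^2$ completion of the smooth $\E$-valued forms.

For a closed real 1-form $\beta$, the closure of $\nabla+e(\beta)$ is denoted by
$\nabla_\beta$. The \emph{twisted $L^2$ Betti number} $b^j_{(2)}(M,\E_\beta)$ is
the dimension of the reduced cohomology of
$(\Om^\bullet_{(2)}(M,\E),\nabla_\beta)$ in degree $j$. For a smooth real
function $\varphi$,
\begin{equation}\label{gauge}
\nabla_{\beta+d\varphi}=e^{-\varphi}\,\nabla_\beta\,e^{\varphi}.
\end{equation}
So cohomologous forms give isomorphic complexes. Since $\beta$ is locally exact,
\eqref{gauge} also shows that $\E$ has local trivializations in which
$\nabla_\beta=d$.

\subsection{Morse 1-forms}
A closed real 1-form $\alpha$ is a \emph{Morse form} if its local primitives are
Morse functions. We write $m_j(\alpha)$ for the number of its zeros of index $j$.

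\begin{lemma}\label{charts}
Every point $p\in M$ lies in a chart in which
\[
\alpha=\sum_{i=1}^n\eps_ix_i\,dx_i,\qquad \eps_i=\pm1 .
\]
If $p$ is a zero of index $j$, then $x(p)=0$ and exactly $j$ of the signs are
negative. If $p$ is not a zero, the image of the chart does not contain $0$.
\end{lemma}

\begin{proof}
At a zero this is the Morse lemma \cite[Lemma 2.2]{Mi}. At any other point,
choose coordinates with $\alpha=dy_1$ and $y(p)=(1,0,\dots,0)$. Near $p$ put
$x_1=(2y_1-y_2^2-\dots-y_n^2)^{1/2}>0$ and $x_i=y_i$ for $i>1$. Then
$y_1=|x|^2/2$.
\end{proof}

\section{Two homotopy lemmas}

\subsection{The model complex}
Fix signs $\eps_i$ and a number $s>0$. Let $\Sch$ be the space of $E$-valued
forms on $\R^n$ with Schwartz coefficients, with the Euclidean $L^2$ norm. Put
\[
D=d+s\sum_{i=1}^n\eps_ix_i\,e(dx_i),\qquad
\gamma=(s/\pi)^{n/4}e^{-s|x|^2/2}\bigwedge_{\eps_i=-1}dx_i .
\]
Then $\|\gamma\|=1$. Let $\Pi$ be the orthogonal projection onto
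$\gamma\otimes E$.

\begin{lemma}\label{model}
There is an operator $G:\Sch\to\Sch$ of degree $-1$ such that
\[
DG+GD=1-\Pi,\qquad \|G\|\le n\sqrt{2\pi/s}.
\]
\end{lemma}

\begin{proof}
First let $n=1$, so that $Du=(u'+\eps sxu)\,dx$ for a function $u$. We have
$D\Pi=0$ and $\Pi D=0$; for $\eps=-1$ the latter says that
$\int(e^{-sx^2/2}u)'\,dx=0$. If $w=v\,dx\in\Sch$ and $\Pi w=0$, then $Du=w$ has
the smooth solution
\[
(Kw)(x)=\int_{x_0}^x e^{\eps s(y^2-x^2)/2}\,v(y)\,dy,\qquad
x_0=\begin{cases}0,&\eps=1,\\ \pm\infty,&\eps=-1.\end{cases}
\]
For $\eps=-1$ the condition $\Pi w=0$ means $\int e^{-sy^2/2}v(y)\,dy=0$, so
both choices of $x_0$ give the same function. To estimate it, choose $x_0$ with
the sign of $x$. Then, for either $\eps$, we have $xy\ge0$ on the interval of
integration, and the exponent is $-s|x^2-y^2|/2\le-s(x-y)^2/2$. Hence
\begin{equation}\label{young}
|(Kw)(x)|\le\int_\R e^{-s(x-y)^2/2}\,|v(y)|\,dy .
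\end{equation}
Young's inequality gives $\|Kw\|\le\sqrt{2\pi/s}\,\|w\|$. By \eqref{young},
$Kw$ is rapidly decreasing, and by the differential equation so are its
derivatives.

Set $G=(1-\Pi)K(1-\Pi)$ on 1-forms and $G=0$ on functions. Then $DG=1-\Pi$ on
1-forms. For a function $u\in\Sch$, the difference $z=GDu-(1-\Pi)u$ therefore
satisfies $Dz=0$ and $\Pi z=0$. The first equation makes $z$ a constant vector
times $e^{-\eps sx^2/2}$. This vector is zero, because $\Pi z=0$ if $\eps=1$,
and because $z\in\Sch$ if $\eps=-1$. This settles the case $n=1$.

For general $n$, write forms as $u_0+dx_i\wedge u_1$ with $u_0,u_1$ free of
$dx_i$. Let $D_i,G_i,\Pi_i$ be the above operators acting in $x_i$, the other
variables being parameters. They preserve $\Sch$, since \eqref{young} applies
also to the derivatives in the parameters. We have $D=\sum D_i$ and
$\Pi=\Pi_1\cdots\Pi_n$. For $l\ne i$, the operator $D_l$ anticommutes with $G_i$
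and commutes with $\Pi_i$. So $D\Pi_i=\Pi_iD$ and $DG_i+G_iD=1-\Pi_i$. The
operator $G=\sum_i\Pi_1\cdots\Pi_{i-1}G_i$ satisfies the norm bound, and
\[
DG+GD=\sum_i\Pi_1\cdots\Pi_{i-1}(1-\Pi_i)=1-\Pi .\qedhere
\]
\end{proof}

\subsection{Almost idempotent chain maps}
In the next lemma all operators, including the differential, depend on $s$.
Limits are taken in the operator norm as $s\to\infty$. The idempotent $P$ need
not be a chain map.

\begin{lemma}\label{idem}
Let $(L,d)$ be a Hilbertian complex, and let $h,T,P$ be bounded operators of
degrees $-1,0,0$. Suppose that
\begin{itemize}
\item[(i)] $h$ preserves $\dom d$, and $1-T=dh+hd$ on $\dom d$;
\item[(ii)] $P^2=P$, $\Im P\subset\dom d$, $\|P\|=O(1)$ and $T-P\to0$.
\end{itemize}
Then for $s\gg0$ the complex $L$ is homotopy equivalent to a subcomplex $C$ with
bounded differential and with $C^j\cong PL^j$ for all $j$.
\end{lemma}

\begin{proof}
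The chain maps $L\to L$ form an algebra $\B$, which is norm closed because $d$
is closed. By (i), $T\in\B$. By (ii), $\|T\|=O(1)$ and $T^2-T\to0$. So for
$s\gg0$ the binomial series defines
\[
Q=\tfrac12+\bigl(T-\tfrac12\bigr)\bigl(1+4(T^2-T)\bigr)^{-1/2}\in\B .
\]
Since $(2T-1)^2=1+4(T^2-T)$, we have $Q^2=Q$. Also $Q-T\to0$, hence $Q-P\to0$.
Put $C=\Im Q$.

The operator
\[
U=QP+(1-Q)(1-P)=1+(2Q-1)(P-Q)
\]
is invertible for $s\gg0$, and $QU=QP=UP$. So $U$ maps $PL^j$ isomorphically
onto $C^j$, and $C=Q(\Im P)\subset\dom d$. Thus $C$ is a subcomplex, and $d$ is
bounded on it by the closed graph theorem.

Finally, $W=1+Q-T$ is invertible in $\B$ for $s\gg0$, by the geometric series.
It commutes with $Q$, and $(1-Q)W=(1-Q)(1-T)$. Therefore on $\dom d$
\[
1-Q=W^{-1}(1-Q)(1-T)=dh'+h'd,\qquad h'=W^{-1}(1-Q)h .
\]
So $Q:L\to C$ is a homotopy inverse of the inclusion.
\end{proof}

\section{Asymptotic $L^2$ Morse inequalities}

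\subsection{Reduction to a finite complex}

\begin{theorem}\label{finite}
Let $\alpha$ be a Morse form and $\beta$ a closed 1-form on $M$. For all
sufficiently large $s$, the complex
$(\Om^\bullet_{(2)}(M,\E),\nabla_{\beta+s\alpha})$ is homotopy equivalent to a
finite complex $C$ with $C^j\cong E^{m_j(\alpha)}$ for all $j$.
\end{theorem}

\begin{proof}
Write $d_s=\nabla_{\beta+s\alpha}$. Take disjoint charts $U_p$ around the zeros
$p$ as in Lemma \ref{charts}, and complete them to a finite cover $\{U_a\}$ by
charts from the same lemma which contain no zeros. We take the charts to be
balls, and trivialize $\E$ over each so that $\nabla_\beta=d$. Then on $U_a$ the
operator $d_s$ is a model differential $D_a$. Let $G_a,\Pi_a,\gamma_a$ be the
corresponding objects of Lemma \ref{model}.

Choose real functions $\chi_a\in C_c^\infty(U_a)$ with $\sum\chi_a^2=1$. We use
$\chi_a$ and $e(d\chi_a)$, followed by extension by zero, to carry forms from $M$
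to $\R^n$ and back. These operators do not depend on $s$. They are bounded,
because the $L^2$ norms of $M$ and $\R^n$ are equivalent over the compact set
$\supp\chi_a$. Define
\[
h=\sum_a\chi_aG_a\chi_a .
\]
This operator is bounded and preserves smooth forms. The Leibniz rule gives
\[
d_s\chi_a=\chi_aD_a+e(d\chi_a),\qquad \chi_ad_s=D_a\chi_a-e(d\chi_a).
\]
So by Lemma \ref{model} we have $d_sh+hd_s=1-T$ on smooth forms, where
\begin{equation}\label{T}
T=\sum_a\chi_a\Pi_a\chi_a
+\sum_a\bigl(\chi_aG_a\,e(d\chi_a)-e(d\chi_a)\,G_a\chi_a\bigr).
\end{equation}
Since $h$ and $T$ are bounded, passing to the closure gives hypothesis (i) of
Lemma \ref{idem}.

The second sum in \eqref{T} has norm $O(s^{-1/2})$. To treat the first, put
$c_a=\int_{\R^n}\chi_a^2|\gamma_a|^2\,dx$. Then
\begin{equation}\label{c}
\Pi_a\chi_a^2\Pi_a=c_a\Pi_a,\qquad \|\chi_a\Pi_a\chi_a\|=O(c_a).
\end{equation}
The probability measures $|\gamma_a|^2dx$ concentrate at $0$, so
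$c_a\to\chi_a(0)^2$. This limit is $1$ for a chart $U_p$, because $p$ lies in no
other chart. It is $0$ for the remaining charts, which miss the origin. Hence
$T-P\to0$, where
\[
P=\sum_{p\,:\,\alpha(p)=0}c_p^{-1}\chi_p\Pi_p\chi_p .
\]
By \eqref{c} and the disjointness of the $U_p$, the operator $P$ is an idempotent
of norm $O(1)$, with image $\bigoplus_p\chi_p\gamma_p\otimes E$. This image
consists of smooth forms, so hypothesis (ii) holds. The degree of $\gamma_p$ is
the index of $p$, so the part of the image in degree $j$ is isomorphic to
$E^{m_j(\alpha)}$. Lemma \ref{idem} completes the proof.
\end{proof}

\subsection{The inequalities}
We now obtain the main theorem of \cite{MS} (Theorem 3.8 there).

\begin{theorem}\label{main}
Let $f$ be a Morse function and $\theta$ a closed 1-form on $M$.
\begin{itemize}
\item[(1)] For $k=0,\dots,n$,
\[
(\dimt E)^{-1}\sum_{j=0}^k(-1)^{k-j}b^j_{(2)}(M,\E_\theta)
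\le\sum_{j=0}^k(-1)^{k-j}m_j(f).
\]
\item[(2)] If $\theta$ is a Morse form, then for all sufficiently large $s$ and
$k=0,\dots,n$,
\[
(\dimt E)^{-1}\sum_{j=0}^k(-1)^{k-j}b^j_{(2)}(M,\E_{s\theta})
\le\sum_{j=0}^k(-1)^{k-j}m_j(\theta).
\]
\end{itemize}
In both cases equality holds for $k=n$.
\end{theorem}

\begin{proof}
Let $C$ be the complex of Theorem \ref{finite}. By \eqref{split} and the
homotopy invariance of reduced cohomology,
\[
m_j(\alpha)\dimt E-b^j_{(2)}(M,\E_{\beta+s\alpha})=\dimt B^j+\dimt B^{j+1}.
\]
Multiply by $(-1)^{k-j}$ and sum over $0\le j\le k$. Since $B^0=0$, the right
side becomes $\dimt B^{k+1}$, which is non-negative and vanishes for $k=n$.
The choice $\alpha=\theta$, $\beta=0$ gives (2). The choice $\alpha=df$,
$\beta=\theta$ gives (1), by \eqref{gauge}.
\end{proof}

\section{Asymptotic $L^2$ Morse--Farber inequalities}

\subsection{Extended cohomology}
We recall the definitions from \cite{F} and \cite{MS}. An object of Farber's
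abelian category is a morphism $(a:X'\to X)$ of finitely generated Hilbertian
modules, and a module $X$ is identified with $(0\to X)$. A morphism from
$(a:X'\to X)$ to $(b:Y'\to Y)$ is represented by a map $g:X\to Y$ such that $ga$
factors through $b$. It is zero exactly when $g$ itself factors through $b$. As
this last condition does not involve $a$, the identity of $X$ represents an
epimorphism
\begin{equation}\label{epi}
X\longrightarrow(a:X'\to X).
\end{equation}
The \emph{minimal number of generators} $\mu$ of an object is the least $r$ such
that the object is an epimorphic image of $\ell^2(\A)^r$.

The \emph{extended cohomology} of a finite complex $C$, and its torsion part, are
\[
\h^j(C)=(d:C^{j-1}\to Z^j),\qquad \Tor\h^j(C)=(d:C^{j-1}\to B^j).
\]
Up to isomorphism they depend only on the homotopy type of $C$. By definition,
$\h^j(M,\E_\theta)=\h^j(C)$ for any finite complex $C$ homotopy equivalent to
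$(\Om^\bullet_{(2)}(M,\E),\nabla_\theta)$.

\subsection{The inequalities}
The following is Theorem 4.2 of \cite{MS}. Part (1), and the counting argument
in the proof, go back to Farber \cite{F}.

\begin{theorem}\label{farber}
Assume that $E$ is free. Let $f$ be a Morse function and $\theta$ a closed
1-form on $M$.
\begin{itemize}
\item[(1)] For all $j$,
\[
m_j(f)\ge(\dimt E)^{-1}\,
\mu\bigl[\h^j(M,\E_\theta)\oplus\Tor\h^{j+1}(M,\E_\theta)\bigr].
\]
\item[(2)] If $\theta$ is a Morse form, then for all sufficiently large $s$ and
all $j$,
\[
m_j(\theta)\ge(\dimt E)^{-1}\,
\mu\bigl[\h^j(M,\E_{s\theta})\oplus\Tor\h^{j+1}(M,\E_{s\theta})\bigr].
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $E\cong\ell^2(\A)^r$, so that $r=\dimt E$, and let $C$ be the complex of
Theorem \ref{finite}. By \eqref{split} and \eqref{epi} there is an epimorphism
\[
\ell^2(\A)^{r\,m_j(\alpha)}\cong C^j\cong Z^j\oplus B^{j+1}
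\longrightarrow\h^j(C)\oplus\Tor\h^{j+1}(C).
\]
Now choose $\alpha$ and $\beta$ as in the proof of Theorem \ref{main}.
\end{proof}

\section{Dependence on the bundle}

In general the threshold for $s$ depends on $\E$. Take $\A=\mathbb C$,
$M=\R/\mathbb Z$, $\theta=dx$, and the trivial line bundle with
$\nabla=d-t\,e(dx)$, where $t>0$ is arbitrary. Then $m_0(\theta)=0$, whereas
$b^0_{(2)}(M,\E_{s\theta})=1$ for $s=t$. For unitary bundles, that is, those
with a parallel Hermitian metric, there is no such dependence.

\begin{proposition}
For every Morse form $\theta$ on $M$ there is a number $s_0$ such that part (2)
of Theorems \ref{main} and \ref{farber} holds for all $s\ge s_0$, all $\A$, and
all unitary bundles $\E$ allowed in these theorems.
\end{proposition}

\begin{proof}
In the proof of Theorem \ref{finite}, with $\alpha=\theta$ and $\beta=0$, use the
parallel metric and isometric flat trivializations. The bounds for $\|P\|$ and
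$\|T-P\|$ then involve only $s$, the metric of $M$, the charts and the functions
$\chi_a$. The threshold in Lemma \ref{idem} depends only on these two bounds.
\end{proof}

\end{document}
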